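\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title[Universal dynamics of critical fronts]{Universal dynamics of critical fronts in non-cooperative nonlocal diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fronts of epidemic systems with nonlocal dispersal and network structure can carry arbitrary finite-dimensional dynamics. For every symmetric thin-tailed kernel and every vector field on a compact subset of $(0,\infty)^k$, there is a network with a single susceptible class in which $k$ carrier densities, observed at the front, follow this field with prescribed accuracy for all time. This holds for open sets of localized initial data, and the waves of minimal speed correspond to approximate zeros of the field. Consequently, there can be arbitrarily many critical waves with the same end states, and a front can be chaotic and have no traveling wave among its limit profiles. In all these examples the wake converges to one endemic equilibrium.
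\end{abstract}

\maketitle

\section{Introduction}

The theory of the scalar Fisher--KPP equation rests on three facts. Traveling waves exist from a minimal speed on, the wave of each speed is unique up to translation, and the slowest wave attracts localized data \cite{KPP,Bramson}. For nonlocal dispersal, see \cite{CC} for uniqueness and \cite{Graham} for the position of the front.

For non-cooperative systems, the first fact was established by Girardin \cite{G1}, by Lam, Wang and Zhang \cite{LWZ}, and, with nonlocal dispersal, by Chen and Wu \cite{CW}. The papers \cite{G2,CW} also find the exact decay of every wave at its leading edge. For a scalar equation this is the main step toward uniqueness, and it is expected in \cite{G2} that critical waves attract compactly supported data. One is therefore led to ask whether the linearization, which determines the speed and the tail, also determines the front. We show that the front can in fact follow any prescribed finite-dimensional dynamics.

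We work with the model of \cite{CW}, in which one susceptible class $u$ feeds $n$ classes of carriers:
\begin{equation}\label{model}
\begin{cases}
\partial_tu=d_0\cJ u+\delta(K-u)-u\sum_{i,j=1}^ng_{ij}(v_j),\\[1ex]
\partial_tv_i=d_i\cJ v_i+u\sum_{j=1}^ng_{ij}(v_j)+\sum_{j=1}^nm_{ij}v_j,\qquad i=1,\dots,n.
\end{cases}
\end{equation}
Here $x\in\R$ and $\cJ w=J*w-w$. Our assumptions, which imply all those of \cite{CW}, are as follows.
\begin{enumerate}
\item[(J)] $J\ge0$ is even, is continuous and positive at $0$, has integral $1$, and has all exponential moments.
\item[(H)] $d_i,\delta,K>0$, and $g_{ij}(v)=\beta_{ij}v/(1+\gamma_{ij}v)$ with $\beta_{ij}\ge0$, $\gamma_{ij}>0$. The matrix $\mathbb M=[m_{ij}]$ is essentially nonnegative and has negative spectral bound. The matrix $[K\beta_{ij}+m_{ij}]$ is irreducible and has positive spectral bound.
\end{enumerate}
Let $E_0=(K,0)$ and $m(\lambda)=\int J(x)e^{\lambda x}dx-1$. Let $\mu(\lambda)$ be the spectral bound of $m(\lambda)\,\mathrm{diag}(d_1,\dots,d_n)+[K\beta_{ij}+m_{ij}]$, and put
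\[
c^*=\min_{\lambda>0}\frac{\mu(\lambda)}{\lambda}=\frac{\mu(\lambda^*)}{\lambda^*}.
\]
A \emph{traveling wave} is a bounded positive solution $(\mathcal U,\mathcal V)(x-ct)$ whose profile tends to $E_0$ at $+\infty$ and has positive lower limits at $-\infty$. It is \emph{critical} if $c=c^*$. After a reflection in $x$, the results of \cite{CW} that we need read as follows.

\begin{thmA}[{\cite[Theorems 2 and 3, Lemma 3.1]{CW}}]
Assume {\rm(J)} and {\rm(H)}. Traveling waves exist exactly for $c\ge c^*$, and they satisfy $\mathcal U\le K$. If $c>c^*$, then $\mathcal V(y)$ is asymptotic to a pure exponential as $y\to+\infty$. If $c=c^*$, then $\mathcal V(y)\sim ye^{-\lambda^*y}\psi$, where $\psi$ is a positive eigenvector for $\mu(\lambda^*)$.
\end{thmA}

Our main result is the following. The class $v_n$ serves to mark the position of the front.

\begin{theorem}[Universality]\label{main}
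Assume {\rm(J)}. Let $F:[0,\infty)^k\to(0,\infty)^k$ be continuous and constant outside a compact set, and let $\eta\in(0,1/2)$. Then there are $n>k$, a system \eqref{model} satisfying {\rm(H)}, a positive equilibrium $E^*$, and positive constants $L,R,x_0,t_0,\eps_0$ such that the following hold, where
\begin{equation}\label{frame}
X(t)=x_0+c^*t-\frac{3}{2\lambda^*}\log\Big(1+\frac t{t_0}\Big).
\end{equation}
\begin{enumerate}[(a)]
\item There is a continuous family of initial data, indexed by $\xi^0\in[\eta,1/\eta]^k$ and equal to $E_0$ outside a fixed compact interval, with the following property. Let $(u_0,v_0)$ be continuous, with $u_0\le K$ and $v_0\ge0$, and suppose it differs from the datum of index $\xi^0$ by at most $\eps_0e^{-x^2}$. Then the solution satisfies
\begin{equation}\label{ends}
\lim_{r\to\infty}\Big(\sup_{t\ge0,\ x\ge X(t)+r}|(u,v)-E_0|+\sup_{t\ge r,\ r\le x\le X(t)-r}|(u,v)-E^*|\Big)=0.
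\end{equation}
For all $t\ge0$, we have $v_n\ge\frac34$ on $[R,X(t)-R]$ and $v_n\le\frac14$ on $[X(t)+R,\infty)$. Moreover, there is a $\mathcal C^1$ curve $\xi$ with $\xi(0)=\xi^0$ such that
\begin{equation}\label{pseudo}
|\xi'+\xi-F(\xi)|\le\eta\ \text{ on }[0,\infty),\qquad |v_i(t,x)-\xi_i(t/L)|\le\eta
\end{equation}
for $i=1,\dots,k$, $t\ge0$ and $|x-X(t)|\le R$. Along the family itself, $\xi$ depends continuously on $\xi^0$, locally uniformly in time.
\item Every critical wave tends to $E^*$ at $-\infty$. For each such wave there is $\xi\in[0,\infty)^k$ with $|\xi-F(\xi)|\le\eta$, such that $|\mathcal V_i(y)-\xi_i|\le\eta$ for $i=1,\dots,k$ at every point $y$ where $\mathcal V_n(y)=\frac12$.
\item Conversely, let $Q\subset[\eta,1/\eta]^k$ be a closed box that contains the closed $\eta$-neighborhood of $F(Q)$. Then there is a critical wave having the properties in {\rm(b)} with $\xi\in Q$.
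\end{enumerate}
\end{theorem}

Any continuous vector field on a compact subset of $(0,\infty)^k$ has the form $F(\xi)-\xi$ after multiplication by a small constant. So \eqref{pseudo} covers all such fields. Note that the medium is homogeneous and the kernel is given; only the network is chosen.

Several earlier works show that fronts without a comparison principle can be complicated. Girardin \cite{G3} gave a three-component KPP system with a limit cycle and wave trains. In his simulations, the oscillations trail behind an ordinary traveling wave. Hasik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk \cite{HKNT} found many waves of the same large speed for a scalar equation with an advanced competition term. Avery, Holzer and Scheel \cite{AHS} constructed several pulled fronts that share a leading edge but leave different states behind. Vakulenko and Volpert \cite{VV} obtained periodic and chaotic generalized waves by weakly coupling independent equations. In the positive direction, Avery and Scheel \cite{AS} proved that pulled fronts are selected under spectral stability hypotheses. In Theorem \ref{main} the system is of KPP type, the speed is minimal and the wake is at rest, so the dynamics belongs to the front itself.

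The main obstacle is the rigidity of \eqref{model}. For given $u$ the carriers cooperate, and all inhibition passes through the one scalar $u$. We split this single channel into many by using space. A pioneer class forms a KPP front, and delayed copies of it cut a staircase into $K-u$ that travels with the front. Each stair carries one signal, which is written and read by chains of classes sensitive to $u$. Rapidly dispersing classes then spread the readings over the whole staircase. The outcome is an inhibitory neural network attached to the front.

The realization of vector fields goes back to Pol\'a\v cik \cite{Pol}, and the use of neural networks for this purpose to Vakulenko \cite{Vak}. Our barriers adapt the self-similar ones of \cite{HNRR,NRR}, and our waves come from a Schauder argument, as in \cite{CW}.

\subsection{Notations}
\begin{enumerate}[1.]
\item $[n]=\{1,\dots,n\}$, and $|\cdot|$ is the maximum norm.
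\item Inequalities, maxima and minima of vectors are taken componentwise. A box is a product of intervals.
\item $\Lambda_1(P)$ is the spectral bound of a matrix $P$, and $\mathbf 1=(1,\dots,1)$.
\item $Y_t$ is the L\'evy process with generator $\cJ$. It has mean $0$ and variance $m''(0)t$.
\end{enumerate}

\subsection{Multiplicity of waves and chaotic fronts}
Theorem \ref{main} answers the questions of uniqueness and attraction for \eqref{model} in the negative.

\begin{corollary}\label{cor1}
Assume {\rm(J)} and let $N_0\in\mathbb N$. There is a system \eqref{model} satisfying {\rm(H)} that has at least $N_0$ critical waves, no two of them translates, all connecting the same equilibrium $E^*$ to $E_0$.
\end{corollary}

\begin{corollary}\label{cor2}
Assume {\rm(J)}. There is a system \eqref{model} satisfying {\rm(H)} with the following properties.
\begin{enumerate}[(a)]
\item For all data in a neighborhood as in Theorem {\rm\ref{main}(a)}, there are no sequences $t_j,x_j\to\infty$ along which $(u,v)(t_j,x_j+\cdot)$ converges locally uniformly to the profile of a traveling wave.
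\item For every $(\iota_j)\in\{0,1\}^{\mathbb N}$ there are a compactly supported perturbation of $E_0$ and times $T_j$ such that $v_3(T_j,X(T_j))<\frac{15}4$ if $\iota_j=0$, and $v_3(T_j,X(T_j))>\frac{17}4$ if $\iota_j=1$. The gaps $T_{j+1}-T_j$ lie between two positive constants that do not depend on the sequence.
\end{enumerate}
\end{corollary}

The construction also covers the random-diffusion model of \cite{LWZ} and the prototype of \cite{G1,G2}.

\begin{theorem}\label{other}
Parts {\rm(a)} and {\rm(c)} of Theorem {\rm\ref{main}} remain true when $\cJ=\partial_{xx}$ and $m(\lambda)=\lambda^2$. For either operator, they also hold, with $E_0=0$, within the class of Lotka--Volterra systems
\begin{equation}\label{LV}
\partial_tv_i=d_i\cJ v_i+(\mathbb Lv)_i-(\mathbb Cv)_iv_i,
\end{equation}
where $\mathbb L$ is essentially nonnegative and irreducible, $\Lambda_1(\mathbb L)>0$, and $\mathbb C$ has positive entries.
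\end{theorem}

Our networks are very large, and we make no claim about small ones such as the SEIR model. Also, Theorem \ref{main}(a) describes open sets of initial data, not every initial datum.

\medskip
The paper is arranged as follows. Section \ref{s:net} builds the network. Section \ref{s:loc} locates the front, and Section \ref{s:dyn} analyzes the dynamics at the front and in the wake. The main results are proved in Section \ref{s:pf}, and the barriers are constructed in the Appendix.

\section{Construction of the network}\label{s:net}

From now on $\cJ$ is either the nonlocal operator or $\partial_{xx}$. After the constants of Lemma \ref{neural}, we choose large integers $\Gamma$, $\nu$, $L$, then a small $\eps$, then a large $t_0$, in this order.

\subsection{Reduction to an inhibitory system}
Given $\alpha_{i\ell}\ge0$ and $\omega_\ell\in[0,\infty)^{2k}$, where $i\in[2k]$ and $\ell\in[N]$, put
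\[
\Xi_i(\varphi)=\sum_{\ell=1}^N\alpha_{i\ell}e^{-\omega_\ell\cdot\varphi},\qquad \Xi_*=\frac1\eta+1+\max_i\sum_\ell\alpha_{i\ell}.
\]

\begin{lemma}\label{neural}
There are such data with every $\Xi_i\not\equiv0$, rates $a_1=\dots=a_k=1$ and $a_{k+1},\dots,a_{2k}\ge1$, and $\theta\in(0,\eta/2)$, with the following property. Let $\varphi=(\xi,\zeta):[-1,\infty)\to[0,\Xi_*]^{2k}$ be Lipschitz, with $|\xi'|\le\Xi_*$ and
\[
|a_i^{-1}\varphi_i'+\varphi_i-\Xi_i(\varphi)|\le\theta\quad\text{for }i>k.
\]
Then $|\Xi_i(\varphi)-F_i(\xi)|\le\eta/2$ on $[0,\infty)$ for $i\in[k]$.
\end{lemma}

\begin{proof}
As a function of $(e^{-\xi_1},\dots,e^{-\xi_k})$, $\log F_i$ extends continuously to $[0,1]^k$. So $-\log F_i$ is uniformly approximated by a difference $G_i-\widetilde G_i$ of nonzero polynomials in these variables with nonnegative coefficients. A partial sum $H_i$ of the series of $e^{\widetilde G_i}$ is again such a polynomial, and we can arrange that $|e^{-G_i}H_i-F_i|\le\eta/4$ on $[0,\infty)^k$. Set
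\[
\Xi_i=e^{-\zeta_i}H_i(\xi),\qquad \Xi_{k+i}=G_i(\xi),\qquad a_{k+i}=a\qquad(i\in[k]).
\]
Since $G_i(\xi(\cdot))$ has a Lipschitz constant independent of $a$, we get $|\zeta_i-G_i(\xi)|\le Ce^{-a}+C/a+\theta$ on $[0,\infty)$. As $H_i$ is bounded, it suffices to take $a$ large and $\theta$ small.
\end{proof}

\subsection{The model system}
Let $f(\rho)=3\rho(1-\rho)/(1+\rho)$ for \eqref{model}, and $f(\rho)=3\rho(1-\rho)$ for \eqref{LV}. The pioneer class solves $\rho_t=\cJ\rho+f(\rho)$. Let $c_0=\min_{\lambda>0}(m(\lambda)+3)/\lambda$, attained at $\lambda_0$. Fix $\lambda_1\in(\lambda_0,2\lambda_0)$ so close to $\lambda_0$ that
\[
k_1:=m(\lambda_1)+3-c_0\lambda_1\in(0,3).
\]

Each remaining class has an input $h$ and obeys one of four equations. We name the operator that sends $h$ to the bounded solution on $\R^2$:
\begin{align*}
\mathcal R:&\quad w_t=\cJ w-w+h, &\mathcal G:&\quad w_t=\cJ w-(1+z)w+h,\\
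\mathcal B:&\quad w_t=d_L\cJ w+L^3(h-w), &\mathcal I_i:&\quad w_t=\cJ w+\frac{a_i}{L}(h-w).
\end{align*}
Here $d_L=(\Gamma c_0L)^2/m''(0)$, and $z\ge0$ is one of the classes. Classes of type $\mathcal G$ are called \emph{gates}. The bounded solution of $w_t=d\cJ w+a(h-w)$ is the average $\mathbb E\,h(t-\tau,x-Y_{d\tau})$, where the lag $\tau$ is exponential with rate $a$. The operator $\mathcal G$ is positive and is dominated by $\mathcal R$.

For $\ell\in[N]$ define
\[
n_\ell=2\Gamma(N+1-\ell),\qquad \kappa_\ell=2^{-\nu+\Gamma((N+1)^2-\ell^2)},\qquad M_\ell=2^{\nu+\ell-\Gamma(N+1-\ell)^2}.
\]
For large $\nu$, the $\kappa_\ell$ are small and the $M_\ell$ are large integers. Comparing exponents gives
\begin{equation}\label{select}
\kappa_\ell\,2^{-jn_\ell}=\frac{2^j}{M_j}\,2^{-\Gamma(\ell-j)^2},\qquad j,\ell\in[N].
\end{equation}
The network is the following one. Each factor of a power stands for one class, fed by the preceding class, and $b=(b_1,\dots,b_{2k})$.
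\begin{equation}\label{net}
\begin{aligned}
\sigma_\ell&=\mathcal R^{\ell L}\rho &&\text{(one delay line, }\ell\in[N+1]),\\
q_\ell&=\mathcal G^{M_\ell}\big[2^{\ell M_\ell}\sigma_\ell\big] &&\text{(reading, }\ell\in[N]),\\
S_i&=\mathcal B^{L^3}\Big[\sqrt{2\pi}\,\Gamma\textstyle\sum_\ell\alpha_{i\ell}q_\ell\Big] &&\text{(spreading, }i\in[2k]),\\
b_i&=\mathcal I_iS_i &&\text{(memory, }i\in[2k]),\\
p_\ell&=\mathcal G^{n_\ell}[\omega_\ell\cdot b] &&\text{(writing, }\ell\in[N]),\\
z&=\mathcal R\Big[\textstyle\sum_{\ell=1}^{N+1}2^{\ell-1}\sigma_\ell+\sum_{\ell=1}^N\kappa_\ell p_\ell\Big].
\end{aligned}
\end{equation}
If $\omega_\ell=0$, we omit the chain for $p_\ell$ and put $p_\ell=0$. We add one more class $z_*$, of type $\mathcal R$ and with the same input as $z$.

Let $w$ be the vector of all classes other than $\rho$, and let $U=(\rho,w)$. The model system is
\[
U_t=D\cJ U+\Phi^0(U),\qquad \Phi^0(U)=\big(f(\rho),\ Aw+\rho e_1-z\Sigma w\big).
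\]
Here $D=\mathrm{diag}(1,D_w)$, the unit vector $e_1$ marks the first delay class, and the diagonal $0$--$1$ matrix $\Sigma$ marks the gates. The matrix $A$ is essentially nonnegative. In the order \eqref{net} it is triangular with negative diagonal. Every class is reached from $\rho$ along positive entries of $P^0:=(\Phi^0)'(0)$. Since $m(\lambda)<c_0\lambda$ on $[\lambda_0,\lambda_1]$ and $d_L=o(L^3)$, for large $L$ we have
\begin{equation}\label{stable}
\Lambda_1(m(\lambda)D_w+A)<c_0\lambda\quad\text{for }\lambda\in[\lambda_0,\lambda_1].
\end{equation}

Let $\overline U=(2,\overline w)$ with $\overline w=(-A)^{-1}(2e_1+\tau_0\mathbf 1)$. The vector $(-A)^{-1}2e_1$ is obtained from \eqref{net} by taking $\rho=2$ and replacing all operators by the identity. Hence, for small $\tau_0>0$, the components of $\overline U$ named in \eqref{net} are bounded by a constant $\overline M\ge2$ \emph{independent of $L$}. For large $\nu$, the $S_i$-components of $\overline U$ exceed $1/\eta$.

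\subsection{Perturbations and embedding}
\begin{definition}
A map $\Phi\in\mathcal C^2([0,\overline U])$ is an \emph{$\eps$-perturbation} if:
\begin{enumerate}[(i)]
\item $\Phi(0)=0$, and all derivatives of $\Phi-\Phi^0$ of order at most two are bounded by $\eps$;
\item $\Phi_j(U)\ge0$ whenever $U_j=0$;
\item $\Phi(U)\le PU$, where $P=\Phi'(0)$.
\end{enumerate}
\end{definition}

The matrix $P$ is then essentially nonnegative. Integrating from the faces of the box gives
\begin{equation}\label{lower}
\Phi_\rho(U)\ge f(\rho)-\eps\rho,\qquad \Phi_j(U)\ge-CU_j+(P^0_{ji}-\eps)U_i\quad(i\ne j).
\end{equation}

\begin{lemma}\label{embed}
For every $\eps>0$ there is a system \eqref{model} satisfying {\rm(H)} that becomes $U_t=D\cJ U+\Phi(U)$ after an affine change of unknowns, where $\Phi$ is an $\eps$-perturbation. One has $v_n=\rho$, $v_i=b_i$ for $i\in[k]$, and $\mu(\lambda)=\Lambda_1(m(\lambda)D+P)$. The same holds for \eqref{LV}.
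\end{lemma}

\begin{proof}
For \eqref{LV}, note that $\Phi^0$ is of Lotka--Volterra form, and add a small $\gamma>0$ to all entries of its two matrices.

For \eqref{model}, take $d_0=\delta=1$, $K=\gamma^{-3}$ and $u=K(1-\gamma z)$. The carriers are $\rho$, the classes $w_j$ other than $z$ and $z_*$, and $v_*=\gamma^{-2}z_*$, with the dispersal rates given by $D$. Below, $i$ and $j$ denote classes of $w$ other than $z,z_*$. With $g(v)=v/(1+\gamma^3v)$, the nonzero incidences are
\[
Kg_{\rho\rho}(v)=\frac{6v}{1+v},\qquad Kg_{jj}=\gamma^{-1}\Sigma_{jj}\,g,\qquad Kg_{*j}=\gamma^{-2}A_{zj}\,g.
\]
The nonzero transfers are
\[
m_{ij}=A_{ij}-\gamma^{-1}\Sigma_{ij},\quad m_{j\rho}=(e_1)_j,\quad m_{\rho\rho}=-3,\quad m_{\rho j}=\gamma,\quad m_{\rho*}=\gamma^3,\quad m_{**}=-1.
\]
Substitution gives
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_\rho&=f(\rho)-\frac{6\gamma z\rho}{1+\rho}+\gamma\Big(z_*+\sum_jw_j\Big),\\
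\Phi_j&=\Phi^0_j-\gamma^2\Sigma_{jj}(1-\gamma z)w_jg(w_j),\\
\Phi_{z_*}&=-z_*+(1-\gamma z)\sum_jA_{zj}g(w_j),\\
\Phi_z&=-z+(1-\gamma z)\Big(\sum_j(A_{zj}+\gamma\Sigma_{jj})g(w_j)+\frac{6\gamma^2\rho}{1+\rho}\Big).
\end{aligned}
\end{equation}
This is an $O(\gamma)$-perturbation.

In the linearization, $\rho$ reaches every carrier and every carrier feeds $\rho$. So the carrier block is irreducible, and its spectral bound is at least $P_{\rho\rho}=3$. Written in the unknown $z_*$, the matrix $\mathbb M$ is entrywise at most an $O(\gamma)$-perturbation of a triangular matrix with negative diagonal. Hence $\Lambda_1(\mathbb M)<0$. Finally, $z$ feeds no other class linearly, so it only adds the eigenvalue $m(\lambda)-1<\mu(\lambda)$.
\end{proof}

\section{Location of the front}\label{s:loc}

Let $\Phi$ be an $\eps$-perturbation and $\mu(\lambda)=\Lambda_1(m(\lambda)D+P)$. This function is convex \cite{Cohen}. For $\Phi^0$ and $\lambda$ near $\lambda_0$, \eqref{stable} shows that $\mu(\lambda)=m(\lambda)+3$ is a simple eigenvalue. It has a positive eigenvector $\psi(\lambda)$, which we normalize by $\psi_\rho=1$. These properties persist for small $\eps$, with convergence of $\mu$, $\psi$ and their derivatives. Hence, as $\eps\to0$,
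\[
c^*\to c_0,\qquad\lambda^*\to\lambda_0,\qquad d_*:=\tfrac12\mu''(\lambda^*)\to\tfrac12m''(\lambda_0)>0.
\]
From now on we write $c,\lambda,\psi$ for $c^*,\lambda^*,\psi(\lambda^*)$.

We put $y=x-X(t)$ and use two frames. The \emph{stationary frame} is $X(t)=ct$. The \emph{delayed frame} is \eqref{frame} for $t\ge-1/\eps$, with $x_0=1/\eps$ and $t_0\ge\eps^{-2}$.

\subsection{The controlled system and the barriers}
To prepare initial data and to find waves, we temporarily steer the inputs of $b_1,\dots,b_k$. Let $Q=\prod Q_i\subset[\eta,1/\eta]^k$ be a closed box, possibly a point, and let $\Pi_i$ be the projection of $\R$ onto $Q_i$. Let $\vartheta_0(y)\in[0,1]$ be smooth, equal to $1$ for $|y|\le c_0L\sqrt\Gamma$ and to $0$ for $|y|\ge2c_0L\sqrt\Gamma$. Put
\[
\widetilde S_i=S_i+\vartheta_0(y)\big(\Pi_i(S_i)-S_i\big),\qquad i\in[k].
\]
The system \emph{controlled by $Q$} is obtained by adding $(\widetilde S_i-S_i)/L$ to the equation of $b_i$ for $i\in[k]$. For $i>k$, and for the uncontrolled (\emph{free}) system, we set $\widetilde S_i=S_i$. In every case $\widetilde\Phi(y,U)$ denotes the reaction term.

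On $[0,\overline U]$, the number $\widetilde S_i$ is at least $\eta S_i/\overline M$ and at most the $S_i$-component of $\overline U$. By \eqref{lower} and the choice of $\overline U$, for small $\eps$ we have $\widetilde\Phi_j\ge0$ where $U_j=0$, and $\widetilde\Phi_j<0$ where $U_j=\overline U_j$. So the box $[0,\overline U]$ is invariant.

Let $\cN=\partial_t-D\cJ-P$. We use the maximum principle in the following standard form (cf.\ \cite[Proposition 2.1]{CW}). If $\phi$ is bounded above, is nonpositive initially, and satisfies $(\cN\phi)_j\le0$ wherever $\phi_j>0$, then $\phi\le0$.

\begin{lemma}[Barriers]\label{barrier}
There are constants $B,C_+\ge8$ and $\mu_0>0$, depending only on $\cJ$ and $f$, such that the following holds for small $\eps$ and large $t_0$. In either frame there are smooth functions $U^\pm$ with these properties.
\begin{enumerate}[(a)]
\item $U_\flat:=\max\{U^-,0\}<U_\sharp:=\min\{U^+,\overline U\}$.
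\item At every point, for every vector $U\in[0,\overline U]$ and every component $j$,
\begin{align*}
(\cN U^+)_j&>(\widetilde\Phi(y,U)-PU)_j&&\text{if }U^+_j<\overline U_j,\\
(\cN U^-)_j&<(\widetilde\Phi(y,U)-PU)_j&&\text{if }U^-_j>0\text{ and }U\le U^+.
\end{align*}
\item $U^-_\rho\ge2\mu_0$ for $B+2\le y\le B+6$, and $U^+_\rho\ge2\mu_0$ for $y\le B+6$. For $y\ge3$ we have $U^+_\rho\le2C_+ye^{-\lambda y}$ and $|U^+|\le Cye^{-\lambda y}$.
\item In the stationary frame, $U^\pm$ depend only on $y$, and $U^-_\rho>0$ for $y\ge B+2$. Also $U^-\sim ye^{-\lambda y}\psi$ and $U^+\sim C_+ye^{-\lambda y}\psi$ as $y\to+\infty$.
\item In the delayed frame, $U^\pm$ converge to the stationary barriers as $t\to\infty$, locally uniformly in $y$. At $t=0$, the function $U_\flat$ has compact support, and $U_\sharp-U_\flat\ge\eps_1e^{-x^2}\mathbf 1$ for some $\eps_1>0$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. By (b) and the maximum principle, applied first to $U-U^+$ and then to $U^--U$, the inequalities $U_\flat\le U\le U_\sharp$ are preserved by the free system and by every controlled system.

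\subsection{Trapped solutions}
\begin{definition}
A \emph{trapped solution} is a function $U:\R^2\to[0,\overline U]$ of one of the following two kinds.
\begin{enumerate}
\item[(W)] In the stationary frame, $U$ depends only on $y$, solves the free system or a controlled system, and satisfies $U_\flat\le U\le U_\sharp$.
\item[(C)] In the delayed frame, $U(t,\cdot)=U_\sharp(-1/\eps,\cdot)$ for $t\le-1/\eps$. On $(-1/\eps,0)$, $U$ solves the system controlled by a point $Q=\{\xi^0\}$. For $t>0$ it solves the free system, with a continuous initial value such that
\begin{equation}\label{jump}
U_\flat\le U\le U_\sharp\ \text{ at }t=0,\qquad |U(0,x)-U(0^-,x)|\le\eps\ \text{ for }x\ge0.
\end{equation}
\end{enumerate}
\end{definition}

The next lemma says that the pioneer is a step whose width does not grow with the network.

\begin{lemma}\label{step}
There is a sequence $\theta_L\to0$, depending only on $\cJ$ and $f$, such that for small $\eps$ every trapped solution satisfies the following for $t\ge-L^2$:
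\[
\rho\le\theta_L\ \text{ if }y\ge\sqrt L,\qquad |\rho-1|\le\theta_L\ \text{ if }y\le-\sqrt L.
\]
In case {\rm(C)}, the second estimate is asserted for $x\ge\sqrt L$.
\end{lemma}

\begin{proof}
The first estimate follows from Lemma \ref{barrier}(c). For the second, decrease $\mu_0$ so that $\Phi_\rho\ge\rho$ for $\rho\le2\mu_0$; this is possible by \eqref{lower}.

The function $\phi$ equal to $\cos(x-x_1)$ for $|x-x_1|\le\pi/2$ and to $0$ elsewhere satisfies $\cJ\phi+\phi\ge0$ where it is positive. So if $\rho\ge\mu'$ on $[x_1-2,x_1+2]$ at some time, with $\mu'\le2\mu_0$, then $\rho(t,x_1)\ge\mu'$ at all later times. We apply this when $x_1=X(t)+B+4$, and in case (C) also at the times $-1/\eps$ and $0$. Lemma \ref{barrier}(c) and \eqref{jump} then give $\rho\ge\mu_0$ for $y\le B+4$, provided $x\ge2$ in case (C).

Let $\varrho_-$ and $\varrho_+$ solve $\varrho'=f(\varrho)$ with initial values $\mu_0$ and $2$. Fix $T>0$, and let $(t,x)$ be a point as in the second estimate. For large $L$, we have $\mu_0\le\rho(t-T,\cdot)\le2$ within distance $\sqrt L/2$ of $x$. Duhamel's formula and Gronwall's inequality give
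\[
\varrho_-(T)-\delta_1\le\rho(t,x)\le\varrho_+(T)+\delta_1,\qquad \delta_1=C_T\Big(\eps+\mathbb P\big(\sup_{\tau\le T}|Y_\tau|\ge\sqrt L/4\big)\Big),
\]
where $C_T$ depends only on $T$ and $f$. This bound also accounts for the jump at $t=0$. Since $\varrho_\pm(T)\to1$ as $T\to\infty$, the lemma follows.
\end{proof}

\section{Dynamics at the front and in the wake}\label{s:dyn}

\subsection{The front}
We measure the distance behind the front by $s=-y/(c_0L)$, and regard functions of $(t,x)$ as functions of $(t,s)$. Given a trapped solution, define $\varphi=(\varphi_1,\dots,\varphi_{2k})$ for $\tau\ge-L/4$ by
\begin{equation}\label{phi}
a_i^{-1}\varphi_i'(\tau)+\varphi_i(\tau)=\widetilde S_i\big|_{t=L\tau,\,s=0},\qquad \varphi_i(-L/4)=\widetilde S_i\big|_{t=-L^2/4,\,s=0}.
\end{equation}
In case (W), $\varphi$ is constant. In case (C), $(\varphi_1,\dots,\varphi_k)=\xi^0$ for $\tau\le0$.

\begin{proposition}\label{circuit}
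If $\Gamma$, $\nu$, $L$ are successively large and $\eps$ is small, then every trapped solution has the following properties. The right-hand sides in \eqref{phi} lie in $[0,\Xi_*]$. For $t\ge-L$ and $i\in[2k]$,
\[
|b_i-\varphi_i(t/L)|\le\theta\ \text{ if }|s|\le1,\qquad |S_i-\Xi_i(\varphi(t/L))|\le\theta\ \text{ if }|s|\le2\sqrt\Gamma.
\]
\end{proposition}

\begin{proof}
The constants in $O(\cdot)$ depend only on the data of Lemma \ref{neural}. The symbol $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$ with $\Gamma,\nu$ fixed, uniformly over trapped solutions. An estimate holds \emph{off the edges} if, for each fixed $\delta_1>0$, it holds uniformly where $\mathrm{dist}(s,[N+1])\ge\delta_1$. We take $\nu$ so large that, for all $j,\ell\in[N]$,
\begin{equation}\label{nu}
\Gamma\,2^{-M_\ell}\le1/\Gamma,\qquad n_\ell\kappa_j\le1/\Gamma,\qquad M_\ell\ge\Gamma.
\end{equation}

{\bf Step 1}. {\it For small $\eps$, the relations \eqref{net}, with $\widetilde S_i$ as the input of $b_i$, hold with error at most $1/L$ on $\mathcal D=\{t\ge-L^2,\ y\ge-L^2\}$.}

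Here $\mathcal G$ is formed with the $z$-component of $U$. Each class obeys its model equation up to an error $\eps$. In case (C) there are also the jump, which is at most $\eps$ for $x\ge0$, and the times $t\le-1/\eps$. The distance from $\mathcal D$ to the sets $\{x\le0\}$ and $\{t\le-1/\eps\}$ tends to infinity as $\eps\to0$. For fixed $L$ there are finitely many classes, and their solution operators are dominated by fixed averages. So the claim follows from Duhamel's formula.

We also take $\eps$ so small that $|X'-c_0|\le1/L$. All the averages below have lags and displacements of order at most $L$ in probability, and they act on functions bounded independently of $L$. We may thus shrink $\mathcal D$ slightly at each use. Steps 2 and 3 then hold for $t,y\ge-L^2/2$, and Steps 4 and 5 for $t\ge-2L$.

We shall use the following consequence of the Feynman--Kac formula. Let $j$ be independent of $L$, and let $h\ge0$ be bounded independently of $L$. If $h_1\le h\le h_2$ and $z_1\le z\le z_2$ within distance $\sqrt L$ of a point, then at this point
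\begin{equation}\label{local}
h_1(1+z_2)^{-j}-o(1)\le\mathcal G^jh\le h_2(1+z_1)^{-j}+o(1).
\end{equation}
The same holds for $\mathcal R$, with $z_1=z_2=0$.

{\bf Step 2}. {\it Off the edges, $q_\ell$ is at most $o(1)$ for $s<\ell$, at most $1+o(1)$ for $\ell<s<\ell+1$, and at most $2^{-M_\ell}+o(1)$ for $s>\ell+1$.}

The average $\mathcal R^{\ell L}$ has lag $\ell L+O(\sqrt L)$ and displacement $O(\sqrt L)$ in probability. By Lemma \ref{step}, off the edges,
\begin{equation}\label{stairs}
\sigma_\ell=\mathbf 1_{\{s>\ell\}}+o(1).
\end{equation}
Since $p_\ell\ge0$, it follows that $1+z\ge2^j-o(1)$ for $s>j$, for each $j\in[N+1]$. Now apply \eqref{local} to $q_\ell$.

{\bf Step 3}. {\it We have $S_i\le\Xi_*$. Moreover, $S_i=\overline S_i(t)+O(1/\Gamma)+o(1)$ for $|s|\le2\sqrt\Gamma$, where}
\[
\overline S_i(t)=\sum_\ell\alpha_{i\ell}\,\mathbb E\int_\ell^{\ell+1}q_\ell(t-\tau,s')\,ds'
\]
{\it and $\tau$ is the lag of $\mathcal B^{L^3}$.}

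The lag $\tau$ tends to $1$ in probability, and given $\tau$ the displacement is $Y_{d_L\tau}$. We use Prokhorov's theorem \cite{Pro}: normalized sums of i.i.d.\ variables with finite variance, whose law has an absolutely continuous component, converge to the normal law in total variation. It applies to the increments of $Y$, and extends to non-integer times by adding an independent remainder. Thus the conditional law of $Y_{d_L\tau}/(c_0L)$ is close in total variation to the centered normal law of variance $\Gamma^2$. Consequently,
\[
S_i(t,s)=\sum_\ell\alpha_{i\ell}\,\mathbb E\int_\R e^{-(s-s')^2/2\Gamma^2}q_\ell(t-\tau,s')\,ds'+o(1).
\]
By Step 2 and \eqref{nu}, the region $s'\notin(\ell,\ell+1)$ contributes $O(1/\Gamma)+o(1)$. The neighborhoods of the edges are negligible because $q_\ell\le\overline M$. On $(\ell,\ell+1)$ we have $q_\ell\le1+o(1)$ off the edges. There the Gaussian factor is at most $1$, and it equals $1+O(1/\Gamma)$ if $|s|\le2\sqrt\Gamma$. Both claims follow.

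{\bf Step 4}. {\it $b_i=\varphi_i(t/L)+O(1/\Gamma)+o(1)$ for $|s|\le N+2$.}

Since $\Pi_i$ is $1$-Lipschitz, Step 3 gives $0\le\widetilde S_i\le\Xi_*$ and
\[
\widetilde S_i(t,s)=\widetilde S_i(t,0)+O(1/\Gamma)+o(1)\quad\text{for }|s|\le\sqrt\Gamma.
\]
The average $\mathcal I_i$ has lag $L\tau'$, with $\tau'$ exponential of rate $a_i\ge1$, and it moves $s$ to $s-\tau'+o(1)$. The new point lies outside $|s|\le\sqrt\Gamma$ with probability $O(e^{-\sqrt\Gamma})+o(1)$. Hence
\[
b_i=\mathbb E\,\widetilde S_i(t-L\tau',0)+O(1/\Gamma)+o(1),
\]
and the expectation is $\varphi_i(t/L)+o(1)$ by \eqref{phi}. Note also that $\varphi'=O(1)$, so $\varphi(t/L)$ changes by $o(1)$ over times of order $\sqrt L$.

{\bf Step 5}. {\it Off the edges, $q_j=e^{-\omega_j\cdot\varphi(t/L)}+O(1/\Gamma)+o(1)$ for $j<s<j+1$ and $j\in[N]$.}

On this stair, Step 4 and \eqref{local} give $p_\ell\le O(1)+o(1)$. With \eqref{stairs} we obtain $1+z=2^j+O(\max_\ell\kappa_\ell)+o(1)$. Using \eqref{local} again, together with \eqref{nu},
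\[
p_\ell=2^{-jn_\ell}\big(\omega_\ell\cdot\varphi+O(1/\Gamma)\big)+o(1).
\]
We insert this in the relation for $z$. By \eqref{select}, the terms with $\ell\ne j$ are smaller by a factor $2^{-\Gamma}$, so
\[
1+z=2^j\Big(1+\frac{\omega_j\cdot\varphi+O(1/\Gamma)}{M_j}\Big)+o(1).
\]
A last application of \eqref{local} gives
\[
q_j=\Big(1+\frac{\omega_j\cdot\varphi+O(1/\Gamma)}{M_j}\Big)^{-M_j}+o(1),
\]
and the claim follows because $M_j\ge\Gamma$.

By Step 5, $\overline S_i(t)=\Xi_i(\varphi(t/L))+O(1/\Gamma)+o(1)$. Together with Steps 3 and 4, this proves the proposition.
\end{proof}

Write $\xi=(\varphi_1,\dots,\varphi_k)$. By \eqref{phi} and Proposition \ref{circuit}, $\varphi$ satisfies the hypotheses of Lemma \ref{neural}. Therefore
\begin{equation}\label{key}
|S_i-F_i(\xi(t/L))|\le\eta\qquad\text{for }i\in[k],\ t\ge0,\ |s|\le2\sqrt\Gamma.
\end{equation}

\subsection{The wake}
Let $\Omega_r=\{t\ge r,\ r\le x\le X(t)-r\}$ and $\|\phi\|_*=\lim_{r\to\infty}\sup_{\Omega_r}|\phi|$.

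\begin{lemma}\label{wake}
If $\nu$, $L$ are successively large and $\eps$ is small, then $\Phi$ has a positive zero $U^*$ such that $\|U-U^*\|_*=0$ for every trapped solution $U$.
\end{lemma}

\begin{proof}
The box $[\frac34,2]\times[0,\overline w]$ is invariant under $U'=\Phi(U)$, so it contains a zero $U^*$. This zero is positive by \eqref{lower}, and $\rho^*=1+O(\eps)$.

Suppose that $\phi_t=d\cJ\phi-a\phi+h$ with $\phi,a,h$ bounded and $a\ge a_0>0$ on some $\Omega_r$. Then
\begin{equation}\label{star}
\|\phi\|_*\le\|h\|_*/a_0.
\end{equation}
This follows from the Feynman--Kac formula on time intervals of fixed length, because any fixed neighborhood of $\Omega_{r'}$ lies in $\Omega_r$ when $r'$ is large. The same argument gives one-sided bounds. In particular, by Lemma \ref{step}, we have $1+z\ge Z:=\frac342^{N+1}$ on $\Omega_r$ for large $r$, and $1+z^*\ge Z$. The control vanishes on such $\Omega_r$.

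Let $\Delta$ denote the difference between $U$ and $U^*$, and let $\mathsf e$ denote any term bounded by $C_L\eps\|\Delta U\|_*$. Since $f'(1)<0$, \eqref{star} gives $\|\Delta\rho\|_*\le\mathsf e$ and then $\|\Delta\sigma_\ell\|_*\le\mathsf e$. For a gate $w$ with input $h$, it gives
\[
\|\Delta w\|_*\le Z^{-1}\big(\|\Delta h\|_*+w^*\|\Delta z\|_*\big)+\mathsf e.
\]
The $j$th class of the chain for $q_\ell$ has $w^*\le2\cdot2^{\ell M_\ell}Z^{-j}+C_L\eps$, and $2^\ell/Z\le\frac23$. Put $\delta_1=\max_\ell M_\ell(2/3)^{M_\ell}$, and let $C_\Gamma$ denote constants independent of $\nu$ and $L$. We obtain in turn
\[
\|\Delta q_\ell\|_*,\ \|\Delta b\|_*\le C_\Gamma\delta_1\|\Delta z\|_*+\mathsf e,\qquad |b^*|\le C_\Gamma\delta_1+C_L\eps,
\]
and then $\|\Delta p_\ell\|_*\le C_\Gamma\delta_1\|\Delta z\|_*+\mathsf e$. As $\kappa_\ell\le1$, this gives $\|\Delta z\|_*\le C_\Gamma\delta_1\|\Delta z\|_*+\mathsf e$.

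For large $\nu$ we have $C_\Gamma\delta_1\le\frac12$, so $\|\Delta z\|_*\le\mathsf e$. The same estimates now bound every class by $\mathsf e$. Thus $\|\Delta U\|_*\le C_L\eps\|\Delta U\|_*$, which forces $\|\Delta U\|_*=0$ for small $\eps$.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

\begin{proof}[Proof of Theorems \ref{main} and \ref{other}]
Fix the parameters so that all the preceding results hold, with $\theta_L\le\frac14$ and $R:=\sqrt L\le c_0L$. Take the system of Lemma \ref{embed}, and let $E^*$ correspond to $U^*$. Steps 1 and 2 apply to any $\eps$-perturbation and to both operators, so they also prove Theorem \ref{other}.

{\bf Step 1}. {\it Part {\rm(a)}.}

For $\xi^0\in[\eta,1/\eta]^k$, solve the system controlled by $\{\xi^0\}$ on $[-1/\eps,0]$, starting from $U_\sharp$. Let $W^{\xi^0}$ be the value at $t=0$. It lies between $U_\flat$ and $U_\sharp$, and it depends continuously on $\xi^0$ in the uniform norm.

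Let $\varsigma:\R\to[0,1]$ be continuous with compact support, and equal to $1$ on the support of $U_\flat(0,\cdot)$ and on $\{x\ge0:|U_\sharp(0,x)|\ge\eps/4\}$. With all functions taken at $t=0$, define
\[
U_0^{\xi^0}=U_\flat+\varsigma\Big[(1-\eps_2)(W^{\xi^0}-U_\flat)+\frac{\eps_2}2(U_\sharp-U_\flat)\Big].
\]
These data have a common compact support. For small $\eps_2>0$, they differ from $W^{\xi^0}$ by at most $\eps/2$ on $x\ge0$. They stay below $U_\sharp$ by at least $\frac{\eps_2}2(U_\sharp-U_\flat)$, and above $U_\flat$ by the same amount on the support of $U_\flat$. By Lemma \ref{barrier}(e), every nonnegative continuous datum within a small multiple of $e^{-x^2}$ of $U_0^{\xi^0}$ satisfies \eqref{jump}.

The solution with such a datum, preceded by the controlled solution, is trapped. Now \eqref{ends} follows from Lemmas \ref{barrier}(c) and \ref{wake}, and the bounds on $v_n$ follow from Lemma \ref{step}. By \eqref{phi}, we have $\xi(0)=\xi^0$ and $\xi_i'+\xi_i=S_i(L\tau,X(L\tau))$ for $\tau\ge0$. So \eqref{pseudo} follows from \eqref{key} and Proposition \ref{circuit}. The continuity of $\xi$ in $\xi^0$ follows from continuous dependence on initial data.

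{\bf Step 2}. {\it Part {\rm(c)}.}

We work in the stationary frame with the system controlled by $Q$. Let $\mathcal K$ be the convex set of continuous functions $U(y)$ with $U_\flat\le U\le U_\sharp$, with the topology of locally uniform convergence. Choose $\varkappa$ so large that $P+\varkappa I$ is nonnegative and $0\le\varkappa U+\widetilde\Phi(y,U)\le\varkappa\overline U$ on $[0,\overline U]$. For $U\in\mathcal K$, let $\widehat U$ be the bounded solution of
\[
-c\widehat U'-D\cJ\widehat U+\varkappa\widehat U=\varkappa U+\widetilde\Phi(y,U).
\]
Then $0\le\widehat U\le\overline U$, the derivative $\widehat U'$ is uniformly bounded, and the map $U\mapsto\widehat U$ is continuous. Wherever $\widehat U_j>U_j^+$, Lemma \ref{barrier}(b) gives
\[
(-c\partial_y-d_j\cJ+\varkappa)(\widehat U_j-U_j^+)=\big((P+\varkappa I)(U-U^+)+\widetilde\Phi(y,U)-PU-\cN U^+\big)_j<0.
\]
Hence $\widehat U\le U^+$, and in the same way $\widehat U\ge U^-$. The Schauder--Tychonoff theorem yields a fixed point $U$, which is a trapped solution of kind (W).

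For this solution, $\xi_i=\Pi_i(S_i(0))$, so $\xi\in Q$. By \eqref{key} and the hypothesis on $Q$, we have $(S_1,\dots,S_k)\in Q$ on the support of $\vartheta_0$. Thus the control vanishes and $U$ solves the free system.

It tends to $0$ at $+\infty$ and to $U^*$ at $-\infty$. We have $\rho>0$ by Lemma \ref{barrier}(d) and the proof of Lemma \ref{step}. The other classes are then positive by \eqref{lower}, and $u=K(1-\gamma z)>0$. So $U$ is a critical wave. Since $\xi_i=S_i(0)$, \eqref{key} gives $|\xi-F(\xi)|\le\eta$. By Lemma \ref{step}, the points where $\rho=\frac12$ satisfy $|y|\le R$, and there $|b_i-\xi_i|\le\eta$.

{\bf Step 3}. {\it Part {\rm(b)}.}

By the last paragraph, it suffices to show that every critical wave of \eqref{model} has a translate between $U_\flat$ and $U_\sharp$. Let $U$ be such a wave, written in the unknowns $(\rho,w)$. By Theorem A, $U\ge0$ and $\gamma z<1$. In this range \eqref{Phi} gives
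\[
\Phi_w\le P_{ww}w+P_{w\rho}\rho,\qquad\Phi_\rho\le f(\rho)+C\gamma|w|.
\]
We evaluate each equation along a maximizing sequence on which the derivative tends to $0$. This gives
\[
\sup w\le(-P_{ww})^{-1}P_{w\rho}\sup\rho\le\tfrac12\overline w\sup\rho,\qquad f(\sup\rho)\ge-C\gamma\sup\rho.
\]
Since $f(\rho)\le-\rho$ for $\rho\ge2$, we conclude that $U\le\overline U$.

By Theorem A, after a translation every carrier satisfies $U_j\sim2ye^{-\lambda y}\psi_j$ as $y\to+\infty$. The same holds for $z=\mathcal R[\Phi_z+z]$, by dominated convergence, because $m(\lambda)-1<c\lambda$. As $1<2<C_+$, Lemma \ref{barrier}(d) gives $U^-<U<U^+$ for large $y$.

Suppose that $U\le U^+$ fails. Then $e^{\lambda y}(U_j-U_j^+)/\psi_j$ attains a positive maximum $\varkappa_1$ at some pair $(j,y)$. The function $\phi=U-U^+-\varkappa_1e^{-\lambda y}\psi$ is nonpositive and $\phi_j(y)=0$, so $(\cN\phi)_j(y)\ge0$. This contradicts Lemma \ref{barrier}(b), because $\cN(e^{-\lambda y}\psi)=0$. Thus $U\le U^+$. The same argument applied to $U^--U$ gives $U\ge U^-$.
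\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $k=1$ and $F=j$ on $Q_j=[j-\frac14,j+\frac14]$ for $j\in[N_0]$. Let $\eta<\min\{\frac18,\frac1{N_0+1}\}$. Theorem \ref{main}(c) gives, for each $j$, a critical wave with $|\mathcal V_1-j|\le2\eta$ wherever $\mathcal V_n=\frac12$. This property is invariant under translation and distinguishes the waves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We use Branicky's device \cite{Bra} of iterating a map with a clock and two registers. Let $k=4$, and let $(r,\phi)$ be polar coordinates of $(\xi_1-3,\xi_2-3)$. Put $\Upsilon(x)=4+2\cos(2\pi x)$. On $\{\frac12\le r\le\frac32\}\times[1,7]^2$ consider the Lipschitz field $G$ given by
\[
r'=1-r,\quad\phi'=1,\quad\xi_4'=3(\sin\phi)_+\big(\Upsilon(\xi_3)-\xi_4\big),\quad\xi_3'=3(\sin\phi)_-(\xi_4-\xi_3).
\]
Choose $\tau_1>0$ so small that $F=\xi+\tau_1G$ is positive, and extend $F$ as required in Theorem \ref{main}. We take $\eta$ much smaller than $\tau_1$, and start from $r=1$, $\phi=0$, $\xi_3=\xi_4\in[3,5]$.

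Consider an exact orbit that starts at $\phi=0$ with $\xi_3,\xi_4\in[\frac32,\frac{13}2]$. It keeps both coordinates in this interval. After one turn, both are within $10e^{-6}<\frac18$ of $\Upsilon$ evaluated at the initial $\xi_3$. By Gronwall's inequality and induction, a curve satisfying \eqref{pseudo} has $r$ close to $1$ and $\phi'\in[\tau_1/2,2\tau_1]$ for all time. Its values $x_j$ of $\xi_3$ at the times when $\phi=2\pi j$ satisfy
\begin{equation}\label{return}
|x_{j+1}-\Upsilon(x_j)|\le\tfrac14.
\end{equation}

(a) Suppose that $(u,v)(t_j,x_j'+\cdot)$ converges to a wave profile, with $t_j,x_j'\to\infty$. By \eqref{ends}, $x_j'-X(t_j)$ is bounded. After passing to a subsequence and translating, we may assume $x_j'=X(t_j)$. The limit lies between the stationary barriers, so $\mathcal V_n$ is comparable to $ye^{-\lambda^*y}$ for large $y$. By Theorem A the wave is critical.

Moreover, $\mathcal V_n=\frac12$ at some point of $[-R,R]$. By Theorem \ref{main}(b) and \eqref{pseudo}, $\xi(t_j/L)$ eventually lies within $3\eta$ of a point $\hat\xi$ with $|F(\hat\xi)-\hat\xi|\le\eta$. This is impossible for small $\eta$, since $|F(\xi)-\xi|\ge\tau_1/4$ near the curve.

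(b) Let $I_0=[3,\frac72]$ and $I_1=[\frac92,5]$. Each $x_j$ is a continuous function of the initial value of $\xi_3$. Suppose that $x_j$ maps a closed interval onto $I_0$ or onto $I_1$. Since $\Upsilon(I_0)=\Upsilon(I_1)=[2,6]$, \eqref{return} shows that the image of this interval under $x_{j+1}$ contains $I_0\cup I_1$. So $x_{j+1}$ maps a closed subinterval onto whichever of $I_0,I_1$ we prescribe. A point in the resulting nested intervals gives $x_j\in I_{\iota_j}$ for all $j$. We let $T_j/L$ be the time at which $\phi=2\pi j$ and use \eqref{pseudo}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{barrier}}

Here $o(1)$ refers to $\eps\to0$ and $t_0\to\infty$, and $\alpha=\lambda_1-\lambda>0$. The constants $C$ may depend on the network, but not on $\eps$ or $t_0$.

\medskip
{\bf Step 1}. {\it Self-similar profiles.}

In the delayed frame, put $T=t+t_0$, $\bar y=y/\sqrt T$ and $\langle\bar y\rangle=1+|\bar y|$. Let $\Theta_0=\bar ye^{-\bar y^2/4d_*}$. Let $\Theta_1$ be smooth, equal to $\bar y(1+\bar y)^{-4}$ for $\bar y\ge0$, nonpositive for $\bar y\le0$, and zero for $\bar y\le-1$. The operator $\mathcal L\Theta=-d_*\Theta''-\frac12\bar y\Theta'-\frac54\Theta$ satisfies
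\[
\mathcal L\Theta_0=-\tfrac14\Theta_0,\qquad\mathcal L\Theta_1(0)=8d_*,\qquad\mathcal L\Theta_1\sim\tfrac14\bar y^{-3}\ \text{ as }\bar y\to\infty.
\]
Hence there are $K_0,k_0>0$ with $\mathcal L(\Theta_1-K_0\Theta_0)\ge k_0\langle\bar y\rangle^{-3}$ for $\bar y\ge0$. Define
\[
h^\pm=T^{1/2}\Theta_0\pm T^{1/4}(\Theta_1-K_0\Theta_0).
\]
Then
\begin{equation}\label{heat}
h^\pm_t-d_*h^\pm_{yy}-\frac3{2T}h^\pm=\pm T^{-3/4}\mathcal L(\Theta_1-K_0\Theta_0).
\end{equation}
As $T\to\infty$, $h^\pm\to y$ locally uniformly, together with its $y$-derivatives. For large $t_0$ we have $|h^\pm|\le2|y|$ and $|h^\pm_y|+|h^\pm_{yy}|\le C\langle\bar y\rangle^{-3}$, and $h^\pm\le0$ for $y\le0$. For $y\ge0$,
\begin{equation}\label{hbounds}
h^+\ge\tfrac12T^{1/2}\Theta_0+T^{1/4}\Theta_1,\qquad h^-\le2T^{1/2}\Theta_0-T^{1/4}\Theta_1.
\end{equation}
In the stationary frame we take $h^\pm=y$. All that follows then holds with $T=\infty$, $\bar y=0$, $T^{1/2}\Theta_0=y$ and $T^{1/4}\Theta_1=0$.

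\medskip
{\bf Step 2}. {\it Approximate solutions of the linear system.}

Let $H(\lambda')=m(\lambda')D+P-c\lambda'I$. Differentiating the eigenvalue equation at $\lambda$ gives
\[
H\psi=0,\qquad H'\psi+H\psi'=0,\qquad H''\psi+2H'\psi'+H\psi''=2d_*\psi.
\]
Put $\Psi h=\psi h-\psi'h_y+\frac12\psi''h_{yy}$. Its $\rho$-component is $h$. For a vector function $g(t,y)$, Taylor's formula gives
\[
e^{\lambda y}\cN(e^{-\lambda y}g)=g_t-Hg+H'g_y-\tfrac12H''g_{yy}-\frac3{2T}g+\frac3{2\lambda T}g_y+\text{remainder},
\]
where the remainder involves only third $y$-derivatives of $g$.

The $y$-derivatives of $h^\pm$ of orders $3$ to $5$, and $h^\pm_{ty}$, $h^\pm_{tyy}$, are bounded by $CT^{-1}\langle\bar y\rangle^{-3}$. Since $J$ has exponential moments, the remainder for $g=\Psi h^\pm$ obeys the same bound. Therefore
\[
e^{\lambda y}\cN(e^{-\lambda y}\Psi h^\pm)=\psi\Big(h^\pm_t-d_*h^\pm_{yy}-\frac3{2T}h^\pm\Big)+O\big(T^{-1}\langle\bar y\rangle^{-3}\big).
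\]
By \eqref{heat} and $\psi>0$, the right-hand side has the sign $\pm$ for $y\ge0$, and it is $O(T^{-3/4})$ for $y\le0$. So, for every fixed shift $B'\ge0$,
\begin{equation}\label{approx}
\pm\cN\big(e^{-\lambda y}\Psi h^\pm(t,y-B')\big)\ge-o(1)e^{-\lambda_1y}\mathbf 1\quad\text{on }\R.
\end{equation}

\medskip
{\bf Step 3}. {\it An exponential correction.}

By \eqref{stable} there is $\chi>0$ with $(c_0\lambda_1I-m(\lambda_1)D_w-A)\chi=\mathbf 1$. Let $\vartheta(y)\in[0,1]$ be smooth, equal to $1$ for $y\le2$ and to $0$ for $y\ge3$. Choose $C_1>1$ with $(C_1-1)e^{-\alpha y}\ge1+2|y|$ for $y\le2$. Define
\[
Z_\kappa=e^{-\lambda_1y}\big(C_1\vartheta(y)-1,\ \kappa\chi\big).
\]
For $y>3$, the $\rho$-component of $e^{\lambda_1y}\cN Z_\kappa$ is at least
\[
k_1-o(1)-C_1\int_{y-3}^\infty J(x)e^{\lambda_1x}dx,
\]
where the integral is absent if $\cJ=\partial_{xx}$. So there is $y_1\ge4$, depending only on $\cJ$, such that for each fixed $\kappa\ge4C_1$,
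\begin{equation}\label{Z}
(\cN Z_\kappa)_\rho\ge\frac{k_1}2e^{-\lambda_1y}\ \text{ for }y\ge y_1,\qquad(\cN Z_\kappa)_w\ge\frac\kappa2e^{-\lambda_1y}\mathbf 1\ \text{ on }\R.
\end{equation}

\medskip
{\bf Step 4}. {\it The barriers, and properties {\rm(b)--(d)}.}

Let $C_+=8e^{2\lambda_0y_1}$ and
\[
U^+=C_+\big(e^{-\lambda y}\Psi h^++Z_{\kappa_+}\big),\qquad U^-=e^{-\lambda y}\Psi h^-(t,y-B)-Z_{\kappa_-}.
\]
The constants $B$, $\kappa_+$, $\kappa_-$ are chosen large in this order, before $\eps$ and $t_0$.

We have $e^{\lambda y}U^+_\rho\ge C_+/2$ for $y\le y_1$, and so $U^+_\rho>2$ there. The control term vanishes in the $\rho$-component, is bounded, and is supported in a bounded range of $y$. Since $\Phi(U)\le PU$, the first inequality in (b) follows from \eqref{approx} and \eqref{Z} when $\kappa_+$ is large.

Next, $U^-_\rho\le0$ for $y\le B-2$. Indeed, both of its terms are nonpositive for $y\le2$, and $h^-(t,y-B)\le-\frac32$ for $2\le y\le B-2$. The upper bounds in (c) follow from Step 1. If $0\le U\le U_\sharp$, they imply $|U|^2\le Ce^{-\lambda_1y}$ on $\R$, since $2\lambda>\lambda_1$. Hence
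\begin{align*}
(PU-\Phi(U))_w&\le Ce^{-\lambda_1y}\mathbf 1&&\text{on }\R,\\
(PU-\Phi(U))_\rho&\le C_f(2C_+ye^{-\lambda y})^2+C\eps e^{-\lambda_1y}&&\text{for }y\ge3,
\end{align*}
where $C_f$ depends only on $f$ and $C$ does not depend on $\kappa_-$. Choose $B\ge y_1+4$, depending only on $\cJ$ and $f$, so that the term with $C_f$ is at most $\frac{k_1}4e^{-\lambda_1y}$ for $y\ge B-2$, and $U^-_\rho<2$ there. Then \eqref{approx} and \eqref{Z} give the second inequality in (b) when $\kappa_-$ is large.

The lower bounds in (c) hold with $2\mu_0=e^{-2\lambda_0(B+6)}$, because $h^\pm\to y$ locally uniformly. Part (d) is immediate from the definitions.

\medskip
{\bf Step 5}. {\it Properties {\rm(a)} and {\rm(e)}.}

By \eqref{hbounds} and the bounds on the derivatives of $h^\pm$, for $y\ge B$ we have
\begin{align*}
e^{\lambda y}U^+&\ge C_+\big[\psi\big(\tfrac12T^{1/2}\Theta_0+T^{1/4}\Theta_1\big)-C\langle\bar y\rangle^{-3}\mathbf 1\big],\\
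e^{\lambda y}U^-&\le\psi\big(2T^{1/2}\Theta_0-T^{1/4}\Theta_1\big)+C\langle\bar y\rangle^{-3}\mathbf 1,
\end{align*}
with $C$ independent of $\kappa_\pm$. Moreover,
\[
T^{1/2}\Theta_0+T^{1/4}\Theta_1\ge C^{-1}\min\{y,T^{1/4}\}\langle\bar y\rangle^{-3}.
\]
Since $C_+\ge8$, there is $y_2$ independent of $\kappa_\pm$ such that $U^+>\max\{U^-,0\}$ and $U^-<\overline U$ for $y\ge y_2$.

For $y\le y_2$, large $\kappa_\pm$ make the $w$-components of $U^+$ positive and those of $U^-$ negative. The $\rho$-components satisfy (a) in this range by Step 4 and because $h^\pm\to y$. This proves (a).

Finally, fix $t$ in the delayed frame. The displayed bounds show that $U^-<0$ and $U^+\ge C(t)^{-1}y^{-3}e^{-\lambda y}\mathbf 1$ for large $y$. For large negative $y$ we have $U^-<0$ and $U^+>\overline U$. Together with (a) and the convergence of $h^\pm$, this proves (e).\qed

\end{document}
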